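\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\PP{{\mathcal P}_\delta}

\title{Dynamical Cancellation of Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Dynamical cancellation, semigroups of rational functions, invariant curves, orbifolds, points of bounded degree}
\subjclass[2020]{37P55, 14G05}

\begin{abstract}
Let $S$ be a finite set of rational functions of degree at least two over a number field $K$. We determine when there is an $N$ such that, apart from finitely many pairs, two points of bounded degree that are identified by a composition of maps in $S$ are identified by its first $N$ maps. This extends a theorem of Zhong on polynomials and $K$-points. We also bound $N$ independently of the coefficients of the maps, except in one configuration involving a power map, where we show that no such bound exists. The main geometric input bounds the degrees of the components of small genus of $w(x)=w(y)$, where $w$ is any composition of rational functions of bounded degree.
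\end{abstract}
\maketitle

\section{Introduction}
Consider a surjective endomorphism $f$ of a projective variety over a number field $K$, and a closed subvariety $Y$ with $f(Y)\subseteq Y$. The Preimages Question \cite[Question 8.4(1)]{MMSZ} asks whether the sets $f^{-s}(Y)(K)$ are eventually constant, and whether the same is true for points of bounded degree. When $f=(g,g)$ and $Y$ is the diagonal, this is a cancellation problem: are two points that are identified by some iterate of $g$ already identified by a fixed iterate? Bell, Matsuzawa and Satriano \cite{BMS} proved this on curves. The Preimages Question was then answered for $\P^1\times\P^1$ by Matsuzawa and Sano \cite{MS}, and for $(\P^1)^n$ by Zhong \cite{Zh2}, who also proved cancellation on $\P^1$ for points of bounded degree.

These results concern a single map. Now let $S\subset K(x)$ be a finite set of rational functions of degree at least two, and let $\langle S\rangle$ be the semigroup that it generates under composition. An element has \emph{length at most $N$} if it is a composition of at most $N$ maps in $S$. We ask for an $N$ such that
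\begin{equation}\label{eq:cancel}
\phi_k\circ\dots\circ\phi_1(a)=\phi_k\circ\dots\circ\phi_1(b)\ \Longrightarrow\ \phi_N\circ\dots\circ\phi_1(a)=\phi_N\circ\dots\circ\phi_1(b)
\end{equation}
for all $k>N$ and all $\phi_1,\dots,\phi_k\in S$. For $S=\{x^2,x^3\}$ and $b=-a\neq0,\infty$ there is none. For polynomials, a sufficient condition was given in \cite{BMS}, and Zhong found the exact one. Here $T_m$ is the Chebyshev polynomial of degree $m$.

\begin{thm}[{\cite[Theorem 1.2]{Zh1}}]\label{thm:zhong}
Let $S$ consist of polynomials. There is an $N$ such that \eqref{eq:cancel} holds for all but finitely many $(a,b)\in\P^1(K)^2$, unless there are $h_1,h_2\in\langle S\rangle$ of length at most $N$ and $d\ge2$ with the following property. After a linear change of coordinate subject to explicit rationality conditions, either $h_1=xQ(x^d)$ and $h_2=P(x^d)$, or $h_1=\pm T_m$ and $h_2=P\circ T_d$ with $m\equiv\pm1\pmod d$, for some polynomials $P,Q$. In these cases cancellation fails.
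\end{thm}

The proof rests on total ramification at infinity. As is pointed out in \cite{BMS}, for a rational function $w$ it is a hard problem to say when $w(x)=w(y)$ has a component of genus at most one other than the diagonal $\Delta$. In this paper we remove the restriction to polynomials, allow points of bounded degree, and decide when the finitely many exceptional pairs can be dispensed with. Fix $\delta\geq1$ and put
\[
\PP=\{(a,b)\in\P^1(\overline K)^2:[K(a,b):K]\le\delta\}.
\]

\begin{thm}\label{thm:main}
Let $S$ be a finite set of rational functions of degree at least two over a number field $K$. There are an effectively computable $N$ and a finite set $Z\subset\PP$ such that exactly one of the following holds.
\begin{enumerate}
\item The implication \eqref{eq:cancel} holds for all $(a,b)\in\PP\setminus Z$.
\item There are $h_1,h_2\in\langle S\rangle$ of length at most $N$, and an irreducible curve $C\ne\Delta$ in $\P^1\times\P^1$ containing infinitely many points of $\PP$, such that
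\[
(h_1,h_1)(C)=C,\qquad (h_2,h_2)(C)=\Delta .
\]
\end{enumerate}
In case $(2)$, statement $(1)$ fails for every $N$ and every finite $Z$. Moreover $C$ comes from a symmetry: there are a smooth projective curve $X$ of genus at most one, nonconstant maps $\rho:X\to\P^1$ and $g:X\to X$, an automorphism $\sigma$ of $X$ of finite order, and $m\geq1$, such that
\begin{equation}\label{eq:sym}
C=(\rho,\rho\circ\sigma)(X),\quad h_1^{\circ m}\circ\rho=\rho\circ g,\quad g\circ\sigma=\sigma\circ g,\quad h_2\circ\rho\circ\sigma=h_2\circ\rho .
\end{equation}
In case $(1)$, one can take $Z=\emptyset$ after increasing $N$ if and only if there are no $(a,b)\in\PP\setminus\Delta$ and $h_1,h_2\in\langle S\rangle$ with $h_1(a)=a$, $h_1(b)=b$ and $h_2(a)=h_2(b)$.
\end{thm}

In Theorem \ref{thm:zhong}, $\sigma$ is a rotation of $X=\P^1$, and $\rho(t)$ is $t$ or $t+1/t$. Rational functions give new cases. One is $h_1=x^3$, $h_2=x+1/x$, $\sigma=1/x$. Another is the pair of Latt\`es maps induced by $[2]$ and $[3]$ on an elliptic curve of positive rank with a rational point of order three, where $\sigma$ is translation by that point.

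The value of $N$ computed in \cite[Corollary 4.1]{Zh1} depends on the heights of the polynomials. Our second theorem shows that this dependence is needed in only one situation. Call $S$ \emph{inversive} if there are $h,w\in\langle S\rangle$, and a coordinate $x$ on $\P^1_\C$, such that $h(x)=x^{\pm m}$ and $w(\alpha/x)=w(x)$ for some $m\geq 2$ and $\alpha\in\C^*$.

\begin{thm}\label{thm:uniform}
Let $r=\#S$, let $D$ be the largest degree of a map in $S$, and let $n=\delta[K:\Q]$.
\begin{enumerate}
\item If $S$ consists of polynomials, Theorem \ref{thm:main} holds with $N=c\,r^2$, where $c$ depends only on $n$. If none of them is quadratic, it holds with $N=c\,r$, and this is optimal up to the constant.
\item If $S$ is not inversive, Theorem \ref{thm:main} holds with $N=c\,r^{c}$, where $c$ depends only on $D$ and $n$.
\item For inversive sets, $N$ cannot be bounded in terms of $r$, $D$, $K$ and $\delta$.
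\end{enumerate}
\end{thm}

A set $S=\{f\}$ is never inversive and never falls under case (2) of Theorem \ref{thm:main}. So for one map, the cancellation exponent outside a finite set is bounded in terms of $\deg f$ and $n$ alone. We do not know whether the dependence on $D$ in Theorem \ref{thm:uniform}(2) is necessary. As in \cite{Zh1}, we have no effective bound for $Z$.

What replaces the ramification at infinity is the following result. The number of factors of $w$ in it is arbitrary.

\begin{thm}\label{thm:geom}
For each $D\geq2$ there is an explicit $B_0(D)$ with the following property. Let $w$ be a composition of complex rational functions with degrees in $[2,D]$. Let $C$ be an irreducible component of $w(x)=w(y)$ of geometric genus at most one and of bidegree $(d,d)$, where $d>B_0(D)$. Then, after a change of coordinate on $\P^1$, the curve $C$ is parametrized by $(\wp(z),\wp(\lambda z+\beta))$. Here $\lambda$ is a root of unity of order $3$, $4$ or $6$, and $\wp$ is the Weierstrass function of a lattice whose endomorphism ring is an order of $\Q(\lambda)$ of conductor at least $\sqrt{d/6}$.
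\end{thm}

The exceptional curves do occur. Let $\Lambda=\Z+2^m i\Z$ and define $w$ by $w\circ\wp_\Lambda=\wp_{\Z[i]}^2$. Then $w$ is a composition of quadratic maps, and $(\wp_\Lambda(z),\wp_\Lambda(iz))$ parametrizes a component with $d=2^m$.

The plan of finding a finite set of curves and applying the pigeonhole principle to it comes from \cite{BMS,Zh1}. The use of orbifolds for curves with separated variables is due to Pakovich \cite{Pa1,Pa3}, and Lemma \ref{lem:pak} is a consequence of his genus bound. He has also treated the curves $A^{\circ l}(x)=U(y)$ for fixed $A$ and $U$ \cite{Pa2}, and has classified invariant curves \cite{Pa4}; the description \eqref{eq:sym} is in the spirit of that classification. The new difficulty here is that the factors of $w$ vary, and that the fibre products may be reducible at every step. It is dealt with in Lemma \ref{lem:seed}.

\section{Preliminary Lemmas}
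In this section and the next we work over $\C$. The genus, gonality and ramification of a curve refer to its normalization, and we identify a finite map of curves with the corresponding extension of function fields. We write $e_f(z)$ for the ramification index. We use Abhyankar's lemma, which says that the ramification index in a compositum is the least common multiple of the indices in the factors, and the Castelnuovo--Severi inequality \cite[Theorems 3.9.1 and 3.11.3]{St}.

A \emph{Euclidean structure} on a curve $Y$ is a function $\nu:Y\to\{1,2,\dots,\infty\}$, equal to $1$ outside a finite set, such that $\sum_y(1-1/\nu(y))=2-2g(Y)$. Either $g(Y)=1$ and $\nu\equiv1$, or $Y=\P^1$ and the values of $\nu$ other than $1$ are
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\]
Such a structure has a \emph{uniformization} $\pi:\C\to Y$. This is a map onto $\{\nu<\infty\}$, of local degree $\nu(\pi(z))$ at $z$, which is the quotient by an infinite discrete group $\Gamma$ of motions $z\mapsto\lambda z+\beta$ with $|\lambda|=1$. It is unique up to an affine change of $z$, and every such group arises in this way; see \cite[Appendix E]{Mi}. The translations in $\Gamma$ form a subgroup of index at most $6$.

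A finite map $f:X\to Y$ is \emph{$\nu$-Euclidean} if $e_f(x)$ divides $\nu(f(x))$ for all $x$, where every integer divides $\infty$. It is \emph{Euclidean} if this holds for some Euclidean structure $\nu$. In that case $f^*\nu=(\nu\circ f)/e_f$ is a Euclidean structure on $X$, and $f$ composed with a uniformization of $f^*\nu$ is a uniformization of $\nu$. These maps correspond to the subgroups of finite index in $\Gamma$. A composition $f_1\circ f_2$ is $\nu$-Euclidean if and only if $f_1$ is $\nu$-Euclidean and $f_2$ is $f_1^*\nu$-Euclidean.

\begin{lem}\label{lem:unique}
A map of degree greater than $24$ is $\nu$-Euclidean for at most one $\nu$.
\end{lem}
\begin{proof}
Let $f$ be $\nu$-Euclidean. If $\nu(y)=\infty$, then $f^*\nu=\infty$ on $f^{-1}(y)$, so $y$ has at most two preimages. Otherwise $\nu(y)\le6$ and $y$ has at least five preimages. At one of them $f^*\nu=1$, so $\nu(y)$ is the largest ramification index over $y$.
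\end{proof}

\begin{lem}\label{lem:spread}
Let $F_1,F_2$ be finite extensions of a function field $F_0$, with compositum $F$. Suppose that $F_1/F_0$ is $\nu$-Euclidean, that $F/F_1$ has at most $q$ ramification points, and that $[F:F_2]>6q$. Then $F/F_0$ is $\nu$-Euclidean.
\end{lem}
\begin{proof}
By Abhyankar's lemma it suffices to show that $F_2/F_0$ is $\nu$-Euclidean. Suppose that a point $z$ of $F_2$ has index $e\nmid\nu(z_0)$ over its image $z_0$. Then $\nu(z_0)\le6$. Any point of $F$ above $z$ has index $\operatorname{lcm}(e,e_1)$ over $z_0$, where $e_1\mid\nu(z_0)$ is the index of its image in $F_1$. So this point is ramified over $F_1$, and its index over $F_2$ is at most $6$. There are therefore at least $[F:F_2]/6>q$ such points, a contradiction.
\end{proof}

\begin{lem}\label{lem:pak}
Let $F_1,F_2$ be linearly disjoint finite extensions of $F_0$ with $g(F_1F_2)\le1$. If $[F_1:F_0]>60$ and $[F_2:F_0]>84[F_1:F_0]$, then $F_1/F_0$ is Euclidean.
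\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{Pa3}, if the Galois closure of $F_1/F_0$ has genus at least two, then $g(F_1F_2)\ge2-[F_1:F_0]+[F_2:F_0]/84$. So the closure has genus at most one. If it has genus one, its ramification indices form a Euclidean structure on $F_0$. If it has genus zero, its group is a subgroup of $\mathrm{PGL}_2(\C)$ of order greater than $60$, so it is cyclic or dihedral. The indices are then $(l,l)$ or $(2,2,l)$, and we replace $l$ by $\infty$.
\end{proof}

Say that $P:\C\to\P^1$ has \emph{index at most $R$} if $P=A\circ\pi$, where $\pi:\C\to E$ is a uniformization, with group $\Gamma$, and $A:E\to\P^1$ is a finite map of degree at most $R$. Let $\Gamma(P)$ be the group of affine maps $\gamma$ with $P\circ\gamma=P$. It acts freely on a general fibre of $P$, which consists of $\deg A$ orbits of $\Gamma$. Hence $\Gamma(P)$ contains $\Gamma$ with finite index, and is again a discrete group of motions. We may thus always take $\Gamma=\Gamma(P)$.

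\begin{lem}\label{lem:rigid}
Let $u_1,u_2$ be rational functions of degree at least $25R^4$, and let $P_0,Q_0:\C\to\P^1$. Put $P_s=u_s\circ P_{s-1}$ and $Q_s=u_s\circ Q_{s-1}$ for $s=1,2$. If all six maps $P_s,Q_s$ have index at most $R$, then $P_0$ is a uniformization, and $Q_0=P_0\circ\gamma$ for some affine $\gamma$.
\end{lem}
\begin{proof}
Write $P_s=A_s\circ\pi_s$ and $Q_s=A'_s\circ\pi'_s$, where $\pi_s:\C\to E_s$ and $\pi_s':\C\to E_s'$ are the quotients by $\Gamma(P_s)$ and $\Gamma(Q_s)$. These groups increase with $s$. So we have Euclidean maps $E_0\to E_1\to E_2$ and $E'_0\to E'_1\to E'_2$, each of degree at least $25R^3$.

We claim that every holomorphic germ $\tau$ with $P_0=Q_0\circ\tau$ is affine. Let $G_s\subset E_s\times E_s'$ be the Zariski closure of the image of $(\pi_s,\pi_s'\circ\tau)$. It is a component of the curve $A_s=A_s'$, so both of its projections have degree at most $R$. There are natural maps $G_0\to G_1\to G_2$, and $g(G_0)\le R^2+1$ by Castelnuovo--Severi.

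For $s=1,2$, let $F$ be the compositum of the function fields of $E_0$ and $G_s$ inside that of $G_0$. By Riemann--Hurwitz, $F$ has at most $2R^2+2R\le4R^2$ ramification points over $E_0$. Its degree over $G_s$ is at least $25R^2$. By Lemma \ref{lem:spread}, $G_s\to E_s$ is Euclidean for the given structure on $E_s$. It follows that $G_1\to G_2$ is Euclidean for the structure on $G_2$ pulled back from $E_2$. By symmetry it is also Euclidean for the one pulled back from $E_2'$. Its degree is at least $25$, so the two structures agree by Lemma \ref{lem:unique}.

Let $\varpi:\C\to G_2$ uniformize this structure. Then $\mathrm{pr}_1\circ\varpi$ and $\mathrm{pr}_2\circ\varpi$ uniformize the given structures on $E_2$ and $E_2'$. Near a general point write $(\pi_2,\pi_2'\circ\tau)=\varpi\circ\xi$. A germ that carries one uniformization of a structure to another is affine. Thus $\xi$ and $\tau\circ\xi^{-1}$ are affine, which proves the claim.

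A germ $\tau$ as above exists, so $Q_0=P_0\circ\gamma$ with $\gamma=\tau^{-1}$. The claim also applies with $P_0$ in place of $Q_0$. It then shows that a general fibre of $P_0$ is a single orbit of $\Gamma(P_0)$, so $\deg A_0=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:geom}}\label{sec:geom}
Let $w=\phi_k\circ\dots\circ\phi_1$ with $2\le\deg\phi_i\le D$. Let $C$ be a component of $w(x)=w(y)$, of bidegree $(d,d)$. For $0\le i,j\le k$ put
\[
u_i=\phi_i\circ\dots\circ\phi_1,\qquad x_i=u_i(x),\qquad y_j=u_j(y),\qquad F_{ij}=\C(x_i,y_j)\subseteq\C(C).
\]
Since $x_k=y_k$, we have $F_{ik}=\C(x_i)$ and $F_{kj}=\C(y_j)$. The curve $C_i=(u_i,u_i)(C)$ has function field $F_{ii}$; let $(d_i,d_i)$ be its bidegree. We have $d_i\ge[F_{0i}:\C(x)]\ge d/\deg u_i$. Comparing degrees over $\C(x_i)$ also gives the degree of $C\to C_i$:
\begin{equation}\label{eq:deg}
d_i\ge d/\deg u_i,\qquad [F_{00}:F_{ii}]=(\deg u_i)\,d/d_i .
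\end{equation}

For intervals of integers $I=[i,i']$ and $J=[j,j']$, put
\[
H(I,j)=[F_{ij}:F_{i'j}],\qquad V(i,J)=[F_{ij}:F_{ij'}].
\]
These numbers are multiplicative under concatenation of intervals, and are at most $D$ on intervals of length one. Degrees do not increase under base change, so $H(I,j)$ is nondecreasing in $j$ and $V(i,J)$ is nondecreasing in $i$. Put
\[
\mu(I,J)=\frac{H(I,j')}{H(I,j)}=\frac{V(i',J)}{V(i,J)}\ \ge 1 .
\]
This is multiplicative in each of $I$ and $J$. It equals $1$ exactly when $F_{ij'}$ and $F_{i'j}$ are linearly disjoint over $F_{i'j'}$. On a unit square it is a ratio of positive integers not exceeding $D$. Hence $\mu(I,J)$ is always either $1$ or at least $1+1/D$.

Until Corollary \ref{cor:gon} we assume that $g(C)\le1$, so that every $F_{ij}$ has genus at most one.

\subsection{Producing a Euclidean extension}

\begin{lem}\label{lem:grid}
Let $I=[i,i']$ and $J=[j,j']$. Suppose either that $F_{i'j}/F_{i'j'}$ is Euclidean and $V(i,J)>12D$, or that $F_{ij'}/F_{i'j'}$ is Euclidean and $H(I,j)>12D$. Then $F_{ij}/F_{i'j'}$ is Euclidean.
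\end{lem}
\begin{proof}
By symmetry we treat the first case. Suppose that $F_{sj}/F_{i'j'}$ is Euclidean, where $i<s\le i'$. Apply Lemma \ref{lem:spread} to $F_0=F_{sj'}$, $F_1=F_{sj}$ and $F_2=F_{s-1,j'}$, with the induced structure on $F_0$. The compositum $F=F_{s-1,j}$ has degree at most $D$ over $F_1$, so $F/F_1$ has at most $2D$ ramification points. Also $[F:F_2]\ge V(i,J)>12D$. Hence $F_{s-1,j}/F_{i'j'}$ is Euclidean, and we conclude by descending induction on $s$.
\end{proof}

Put $L=84\cdot30D^2$, let $t$ be the least integer with $(1+1/D)^t\ge(DL)^3$, and put $M=(DL)^{3t}$. In the next proof, either some block of the grid is linearly disjoint and Lemma \ref{lem:pak} applies, or the failures of disjointness make the degrees grow enough for us to pass to a smaller part of the grid.

\begin{lem}\label{lem:seed}
Let $I,J$ be intervals, and let $i_0\le\min I$ and $j_0\le\min J$. If $H(I,j_0)\ge M$ and $V(i_0,J)\ge M$, then both of the following hold.
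\begin{enumerate}
\item[(a)] There are $i\in I$ and $J'=[j,j']\subseteq J$ such that $F_{ij}/F_{ij'}$ is Euclidean and $V(i_0,J')>L$.
\item[(b)] There are $j\in J$ and $I'=[i,i']\subseteq I$ such that $F_{ij}/F_{i'j}$ is Euclidean and $H(I',j_0)>L$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove both statements, for all $i_0$ and $j_0$, by induction on the sum of the lengths of $I$ and $J$. By symmetry it is enough to prove (a). Starting from $\min I$, cut off consecutive intervals $I_1,\dots,I_{3t}\subseteq I$ with $L<H(I_a,j_0)\le DL$. This is possible because $H(I,j_0)\geq(DL)^{3t}$. In the same way choose $J_1,\dots,J_{3t}\subseteq J$ with $L<V(i_0,J_b)\le DL$.

\emph{Case 1: $\mu(I_a,J_b)=1$ for some $a,b$.} Write $J_b=[j,j']$. Since $H(I_a,j)>L$, there is an interval $I'=[i,i']\subseteq I_a$ with $30D<H(I',j)\le30D^2$. We have $\mu(I',J_b)=1$, so $H(I',j')=H(I',j)>60$. Also
\[
V(i',J_b)\ge V(i_0,J_b)>L\ge84H(I',j').
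\]
By Lemma \ref{lem:pak}, $F_{ij'}/F_{i'j'}$ is Euclidean. By Lemma \ref{lem:grid}, so is $F_{ij}/F_{i'j'}$, and hence so is $F_{i'j}/F_{i'j'}$. Thus (a) holds with $i'$ and $J_b$.

\emph{Case 2: $\mu(I_a,J_b)\geq1+1/D$ for all $a,b$.} Group the $I_a$ into three consecutive intervals $I^1,I^2,I^3$, each made of $t$ of them. Form $J^1,J^2,J^3$ likewise, and put $i_1=\max I^1$ and $j_1=\max J^1$. Then
\[
H(I^3,j_1)\ge\mu(I^3,J^1)\ge(1+1/D)^{t^2}\ge M,
\]
and similarly $V(i_1,J^3)\ge M$. Apply (b) inductively to $I^3,J^3,i_1,j_1$. We get $j\in J^3$ and $I'=[i,i']\subseteq I^3$ such that $F_{ij}/F_{i'j}$ is Euclidean and $H(I',j_1)>L$. By Lemma \ref{lem:grid}, $F_{ij_1}/F_{i'j}$ is Euclidean. Write $J^2=[j_1,j_2]$. Since
\[
F_{i'j}\subseteq F_{i'j_2}\subseteq F_{i'j_1}\subseteq F_{ij_1},
\]
the extension $F_{i'j_1}/F_{i'j_2}$ is Euclidean. As $V(i_0,J^2)>L$, statement (a) holds with $i'$ and $J^2$.
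\end{proof}

Put $R=DM$.

\begin{lem}\label{lem:core}
If $d\ge12DR$, there are $i,j$ such that $F_{00}/F_{ij}$ is Euclidean, $[F_{0j}:\C(x)]<R$ and $[F_{i0}:\C(y)]<R$.
\end{lem}
\begin{proof}
We have $H([0,k],0)=V(0,[0,k])=d$. So there are intervals $I,J$ ending at $k$ such that $H(I,0)$ and $V(0,J)$ both lie in $[M,R)$. Lemma \ref{lem:seed} gives $i\in I$ and $J'=[j_1,j]\subseteq J$ such that $F_{ij_1}/F_{ij}$ is Euclidean and $V(0,J')>L$. By Lemma \ref{lem:grid}, $F_{0j_1}/F_{ij}$ is Euclidean, and hence so is $F_{0j}/F_{ij}$. Since $H([0,i],0)>d/R\ge12D$, a second application of Lemma \ref{lem:grid} shows that $F_{00}/F_{ij}$ is Euclidean. The degree bounds hold because $i\in I$ and $j\in J$.
\end{proof}

\subsection{Reduction to complex multiplication}
Let $\ell$ be the least integer with $2^\ell\ge25R^4$. Put $B_0(D)=24RD^{2\ell+1}$ and assume $d>B_0(D)$. By \eqref{eq:deg}, $d_s>24DR$ for $s\le2\ell$; in particular $k>2\ell$. For $s\in\{0,\ell,2\ell\}$ apply Lemma \ref{lem:core} to $C_s$. We get $i_s,j_s\ge s$ such that $F_{ss}/F_{i_sj_s}$ is Euclidean and
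\begin{equation}\label{eq:small}
[F_{sj_s}:\C(x_s)]<R,\qquad[F_{i_ss}:\C(y_s)]<R .
\end{equation}
Let $\nu_s$ be the resulting structure on $C_s$.

We check that these structures are compatible. Since $D^{j_0}\ge V(0,[0,j_0])>d/R$, we have $j_0>2\ell$, and likewise $i_0>2\ell$. So the Euclidean extension $F_{00}/F_{i_0j_0}$ induces a second structure on $C_s$. Let $j=\min(j_0,j_s)$. Then $F_{ss}/F_{sj}$ is Euclidean in a way compatible with each of the two structures. If $j=j_s$, its degree exceeds $d_s/R$. If $j=j_0$, its degree is at least $V(0,[s,j_0])>d/(RD^s)$. In both cases the degree exceeds $24$, so the two structures agree by Lemma \ref{lem:unique}.

Let $\pi:\C\to C$ uniformize $\nu_0$. Its composition with $C\to C_s$ uniformizes $\nu_s$. By \eqref{eq:small}, the maps $x_s\circ\pi$ and $y_s\circ\pi$ have index at most $R$ for $s=0,\ell,2\ell$. Lemma \ref{lem:rigid} now shows that $P=x\circ\pi$ is a uniformization, and that $y\circ\pi=P\circ\gamma$ for an affine map $\gamma(z)=\lambda z+\beta$.

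Let $\Gamma=\Gamma(P)$ and let $\Lambda$ be its group of translations. Since $w\circ P\circ\gamma=w\circ P$, the map $\gamma$ lies in the discrete group $\Gamma(w\circ P)$, which contains $\Gamma$ with finite index. The curve $C$ is the quotient of $\C$ by $\Gamma\cap\gamma^{-1}\Gamma\gamma$. Hence
\[
d=[\Gamma:\Gamma\cap\gamma^{-1}\Gamma\gamma]\le6\,[\Lambda:\Lambda\cap\lambda^{-1}\Lambda].
\]
As $d>6$, we have $\lambda\ne\pm1$. But $\lambda$ preserves the translation group of $\Gamma(w\circ P)$. So $\Lambda$ has rank two, $\lambda$ has order $3$, $4$ or $6$, and $\operatorname{End}(\Lambda)=\Z+f\Z[\lambda]$ for some $f\geq1$. Then $f\Lambda\subseteq\Lambda\cap\lambda^{-1}\Lambda$, so $d\le6f^2$. In particular $f>1$, and the only units of $\operatorname{End}(\Lambda)$ are $\pm1$. After a translation of $z$ we therefore have $\Gamma=\Lambda\rtimes\{\pm1\}$, and $P$ is a M\"obius transformation of $\wp_\Lambda$. This proves Theorem \ref{thm:geom}. \qed

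\subsection{Curves of bounded gonality}
We now drop the assumption on the genus. Suppose that $C$ has a function $\varphi$ of degree at most $\kappa$. For general $\alpha\in\C$, the functions $\varphi$ and $x+\alpha y$ generate $\C(C)$. So Castelnuovo--Severi gives
\begin{equation}\label{eq:CS}
g(C)\le(\kappa-1)(2d-1).
\end{equation}
This use of the inequality in a tower of curves is familiar from, for instance, \cite{DP}.

\begin{cor}\label{cor:gon}
Suppose that $C$ and the $\phi_i$ are defined over a number field $K'$ of degree at most $n$, and that $C$ has gonality at most $\kappa$. Then $d\le B(D,n,\kappa)$, where $B$ is effectively computable.
\end{cor}
\begin{proof}
First let $g(C)\le1$ and $d>B_0(D)$. By the proof above, the projection $x:C\to\P^1$ is Euclidean for a structure of type $(2,2,2,2)$, whose four marked points have $j$-invariant $j(\Lambda)$. By Lemma \ref{lem:unique} this set of points is stable under $\operatorname{Aut}(\C/K')$, so $j(\Lambda)\in K'$. The degree of $j(\Lambda)$ over $\Q$ is the class number of $\operatorname{End}(\Lambda)$, which is at least one third of Euler's function of $f$ \cite[Theorems 7.24 and 11.1]{Cox}. This bounds $f$, and hence $d$. So in genus at most one we have a bound $d\le B_1=B_1(D,n)$.

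In general, suppose that $d>B_1$, and let $i$ be the largest index with $d_i>B_1$. Then $g(C_i)\ge2$ and $d_i\le Dd_{i+1}\le DB_1$. By Riemann--Hurwitz and \eqref{eq:deg},
\[
g(C)-1\ge[F_{00}:F_{ii}]\ge d^2/d_i^2\ge d^2/(DB_1)^2 .
\]
Together with \eqref{eq:CS}, this gives $d<2\kappa(DB_1)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $D$ and $n$ be as in Theorem \ref{thm:uniform}. Let $\Sigma$ be the set of irreducible curves $C\subset\P^1\times\P^1$ such that $C\cap\PP$ is infinite and $(w,w)(C)=\Delta$ for some $w\in\langle S\rangle$.

Each $C\in\Sigma$ has a point of $\PP$ that lies on no other conjugate of $C$ over $K$. So $C$ is defined over an extension of $K$ of degree at most $\delta$. A curve over a number field with infinitely many points of degree at most $\delta$ has gonality at most $2\delta$; this consequence of Faltings' theorem is \cite[Proposition 2]{Fr}. By Corollary \ref{cor:gon}, every $C\in\Sigma$ has bidegree at most $(B,B)$, where $B=B(D,n,2n)$.

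\subsection{Constructing $N$ and $Z$}\label{sec:NZ}
Let $h$ be the absolute logarithmic height. There is a computable $c_S$ such that $|h(\phi(z))/\deg\phi-h(z)|\le c_S$ for all $\phi\in S$ and $z\in\P^1(\overline K)$. Summing a geometric series gives
\begin{equation}\label{eq:height}
|h(w(z))/\deg w-h(z)|\le2c_S\qquad(w\in\langle S\rangle).
\end{equation}

\begin{lem}\label{lem:finite}
The set $\Sigma$ is finite, and $\#\Sigma$ is effectively bounded.
\end{lem}
\begin{proof}
Let $C\in\Sigma$. For each $a\in\{0,1,\dots,2B^2\}$ choose $b$ with $(a,b)\in C$. Then $[\Q(b):\Q]\le nB$, and $h(b)\le h(a)+4c_S$ by \eqref{eq:height}. By Northcott's theorem, $b$ lies in an explicit finite set. Two distinct irreducible curves of bidegree at most $(B,B)$ meet in at most $2B^2$ points, so the chosen points determine $C$.
\end{proof}

Let $Z_0$ be the set of points of $\PP$ that lie on a component $C'\notin\Sigma$ of $(\phi,\phi)^{-1}(C)$, for some $C\in\Sigma$ and $\phi\in S$. Each such $C'$ maps onto $C$, so it contains only finitely many points of $\PP$. Thus $Z_0$ is finite. Let $Z$ consist of $Z_0$ and all points of $\PP$ that some $(w,w)$ with $w\in\langle S\rangle$ maps into $Z_0$. It is finite by \eqref{eq:height} and Northcott's theorem.

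A \emph{chain of length $k$} consists of maps $\phi_1,\dots,\phi_k\in S$ and curves $C_0,\dots,C_k\in\Sigma$ such that $(\phi_j,\phi_j)(C_{j-1})=C_j$ for all $j$, and $C_j=\Delta$ exactly when $j=k$. Call $N$ \emph{admissible} if two of the curves coincide in every chain of length $N$. Every $N\ge\#\Sigma$ is admissible. We prove the theorem for any admissible $N$.

\subsection{Producing $h_1$, $h_2$ and an invariant curve}
Suppose that \eqref{eq:cancel} fails for some $(a,b)\in\PP\setminus Z$ and $\phi_1,\dots,\phi_k\in S$. Let $(a_j,b_j)$ be the image of $(a,b)$ under the first $j$ maps. None of these points lies in $Z_0$. Put $C_k=\Delta$. For $j=k,\dots,1$, choose a component $C_{j-1}$ of $(\phi_j,\phi_j)^{-1}(C_j)$ through $(a_{j-1},b_{j-1})$. By the definition of $Z_0$, all these curves lie in $\Sigma$.

Since $a_N\ne b_N$, we have $C_N\ne\Delta$. Decreasing $k$ to the first index with $C_k=\Delta$, we obtain a chain of length $k>N$. Its last $N$ steps give $k-N\le i<j<k$ with $C_i=C_j$. Then (2) holds with
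\[
C=C_j,\qquad h_1=\phi_j\circ\dots\circ\phi_{i+1},\qquad h_2=\phi_k\circ\dots\circ\phi_{j+1}.
\]

\subsection{Producing the symmetry}
Assume (2), and let $x,y$ be the coordinate functions on $C$. The rational functions $\theta$ with $\theta(x)=\theta(y)$ form a field, which contains $h_2$ and is stable under $\theta\mapsto\theta\circ h_1$. By L\"uroth's theorem it has a generator $\theta$, and $\theta\circ h_1=\bar h\circ\theta$ for some rational function $\bar h$. Let $q=\deg\theta$, and consider the curve
\[
W=\{(z_1,\dots,z_q)\in(\P^1)^q:\theta(z_1)=\dots=\theta(z_q)\}.
\]
The map $\Theta=(h_1,\dots,h_1)$ sends each component of $W$ onto a component.

Let $X_0$ be a component whose generic point lists all $q$ roots of $\theta(z)=\theta(x)$, beginning with $x$ and $y$. Its function field is the Galois closure of $\C(x)/\C(\theta(x))$. So some permutation $\sigma$ of the coordinates preserves $X_0$ and satisfies $z_1\circ\sigma=z_2$.

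Since $W$ has finitely many components, there are $s$ and $m\geq1$ such that $X=\Theta^{\circ s}(X_0)$ is invariant under $g=\Theta^{\circ m}$. As $\sigma$ commutes with $\Theta$, it preserves $X$ and commutes with $g$. Replace $X$ by its normalization and let $\rho=z_1$. Then $h_1^{\circ m}\circ\rho=\rho\circ g$. So $g$ has degree at least two on $X$, and $X$ has genus at most one. Finally
\[
(\rho,\rho\circ\sigma)(X)=(h_1^{\circ s},h_1^{\circ s})(C)=C,
\]
and therefore $h_2\circ\rho\circ\sigma=h_2\circ\rho$. This proves \eqref{eq:sym}.

\subsection{Sufficiency of (2), and the removal of $Z$}
Assume (2) and let $j\ge1$. The set $C\cap(h_1^{\circ j},h_1^{\circ j})^{-1}(\Delta)$ is finite. Hence infinitely many $(a,b)\in C\cap\PP$ satisfy
\begin{equation}\label{eq:fail}
h_1^{\circ j}(a)\ne h_1^{\circ j}(b),\qquad h_2\circ h_1^{\circ j}(a)=h_2\circ h_1^{\circ j}(b).
\end{equation}
Taking $j$ large, we see that (1) fails for every $N$ and every finite $Z$.

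Now assume (1). A pair $(a,b)$ as in the last sentence of the theorem satisfies \eqref{eq:fail} for every $j$, so it prevents us from taking $Z=\emptyset$. Conversely, suppose that $\phi_1,\dots,\phi_k\in S$ first identify a pair $(a,b)\in\PP$ at a step $k>N+\#Z$. By (1), $(a_j,b_j)\in Z$ for $0\le j<k-N$. Two of these points coincide, and this gives a pair as in the last sentence of the theorem. So if there is no such pair, \eqref{eq:cancel} holds on all of $\PP$ with $N+\#Z$ in place of $N$. \qed

\begin{rmk}
Let $\delta=1$. The proof of Lemma \ref{lem:finite} shows that only finitely many curves of genus at most one defined over $K$ are mapped onto $\Delta$ by elements of $\langle S\rangle$. They can be listed by taking preimages of $\Delta$ until no new one appears. To test (2), it remains to decide which of them have infinitely many $K$-points. In genus one, no unconditional algorithm for this is known.
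\end{rmk}

\section{Uniform Bounds for $N$ in Theorem \ref{thm:main}}
We now prove Theorem \ref{thm:uniform}. For parts (1) and (2), it is enough to find an admissible $N$ of the stated size.

\subsection{Polynomials}
Let $S$ consist of polynomials and consider a chain of length $N$. We use the notation of Section \ref{sec:geom} for $C=C_0$. If $w$ is a polynomial, Hensel's lemma shows that the branches of $w(x)=w(y)$ at infinity are Laurent series $y=\zeta x+O(1)$ in $1/x$, one for each $\zeta$ with $\zeta^{\deg w}=1$; compare \cite{BMS}. So $C_s$ is a plane curve of degree $d_s$ with $d_s$ such branches. We call the corresponding $\zeta$ its slopes.

The map $C_0\to C_s$ has ramification index $m=\deg u_s$ at each of the $d$ points at infinity. If $d_s\ge3$, then Riemann--Hurwitz and \eqref{eq:deg} give
\[
2g(C_0)-2\ge-2md/d_s+d(m-1)\ge d(m/3-1).
\]
By \eqref{eq:CS} with $\kappa=2\delta$, this forces $m<24\delta$. Hence $d_s\le2$ for all $s\ge s_0=\lceil\log_2(24n)\rceil$. The slopes of such a $C_s$ have degree at most $2n$ over $\Q$. Let $\Omega$ be the number of roots of unity of degree at most $2n$.

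Let $s_0\le s\le N-2$. Put $u=\phi_{s+1}$ if no map in $S$ is quadratic, and $u=\phi_{s+2}\circ\phi_{s+1}$ otherwise. Then $q=\deg u\ge3$. The branch $y=\eta(x)$ of $C_s$ with slope $\zeta$ is mapped by $(u,u)$ to a branch of a later curve in the chain. So $u(\eta(x))=\zeta^qu(x)+O(1)$, and this determines $\eta$ up to $O(x^{1-q})$.

Consequently, two curves with the same $u$ and the same set of slopes meet with multiplicity at least $3$ at each of their $d_s$ points at infinity. Since $3d_s>d_s^2$, they coincide by B\'ezout's theorem. There are thus at most $\Omega^2r^2$ possibilities for $C_s$, and at most $\Omega^2r$ if no map is quadratic. So $N=\Omega^2r^2+s_0+2$, respectively $N=\Omega^2r+s_0+2$, is admissible. Optimality is shown in Section \ref{sec:ex}.

\subsection{Sets that are not inversive}
Now let $\ell$ be the least integer with $2^\ell\ge25B^4$.

\begin{lem}\label{lem:window}
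There is a constant $c_1=c_1(D,n)$ with the following property. For all $\phi_1,\dots,\phi_{4\ell}\in S$ there is a set $\mathcal C$ of at most $c_1$ curves such that, whenever $C_0,\dots,C_{4\ell}\in\Sigma$ satisfy $(\phi_s,\phi_s)(C_{s-1})=C_s$ for all $s$, one of the following holds:
\begin{enumerate}
\item[(a)] $C_{2\ell}\in\mathcal C$;
\item[(b)] $\phi_{2\ell}\circ\phi_{2\ell-1}$ has exactly two critical values, and $C_{2\ell}$ is the graph of an involution that exchanges them.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the tuples $(\Phi_0,\dots,\Phi_{4\ell})$ of irreducible bihomogeneous forms up to scalars, with bidegrees between $(1,1)$ and $(B,B)$, such that $\Phi_{s-1}$ divides $\Phi_s\circ(\phi_s,\phi_s)$ for all $s$. They form a quasi-projective algebraic set. As the $\phi_s$ vary, these sets are the fibres of a family of finite type that depends only on $D$ and $B$. So they have a bounded number of isolated points, and we put the corresponding curves in $\mathcal C$. We may now assume that the equations of our curves $C_s$ lie on a nonconstant holomorphic arc $(\Phi_{s,t})_s$ in this set, at $t=0$.

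\emph{Step 1: a differential on the curves.} Dehomogenize, and scale $\Phi_{s,t}$ so that one of its coefficients is identically $1$. Near a general point, its zero set is a graph $y=\eta_s(x,t)$, and
\begin{equation}\label{eq:graphs}
\eta_s(u_s(x),t)=u_s(\eta_0(x,t)),\qquad u_s=\phi_s\circ\dots\circ\phi_1 .
\end{equation}
So the first positive power of $t$ that occurs in $\eta_s$ is the same for all $s$. Its coefficient is $-\Psi_s/\partial_y\Phi_s$, where $\Psi_s$ is the first nonzero coefficient of a positive power of $t$ in $\Phi_{s,t}$. Indeed, our scaling ensures that $\Psi_s$ is not a multiple of $\Phi_s$, so it does not vanish identically on $C_s$. Put
\[
\omega_s=\frac{\partial_y\Phi_s}{\Psi_s}\,dy ,
\]
a nonzero differential on $C_s$. Comparing coefficients in \eqref{eq:graphs} shows that $\omega_s$ pulls back to $\omega_0$.

On $C_0$, the function $\partial_y\Phi_0/\Psi_0$ and the differential $dy$ each have at most $2B^2$ zeros, counted with multiplicity. For $s\ge\ell$, the map $C_0\to C_s$ has degree at least $2^\ell/B>4B^2$ by \eqref{eq:deg}. So $\omega_s$ has no zeros for $s\geq\ell$.

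\emph{Step 2: the curves are Euclidean.} By Step 1, either $C_{4\ell}$ has genus one and $\omega_{4\ell}$ has no poles, or it has genus zero and the polar divisor has degree two. Also $C_\ell\to C_{4\ell}$ is unramified away from the poles, and has degree greater than one. This excludes a double pole, since $\mathbb A^1$ is simply connected. Hence $C_\ell\to C_{4\ell}$ is Euclidean for the structure that is $\infty$ at the poles and $1$ elsewhere.

Let $\pi:\C\to C_\ell$ uniformize the induced structure, and let $x_s,y_s$ be the coordinates of $C_s$, viewed as functions on $C_\ell$. Then $x_s\circ\pi$ and $y_s\circ\pi$ have index at most $B$ for $\ell\le s\le4\ell$. Apply Lemma \ref{lem:rigid} to the levels $\ell,2\ell,3\ell$, and again to the levels $2\ell,3\ell,4\ell$. We find that $x_\ell\circ\pi$ and $P=x_{2\ell}\circ\pi$ are uniformizations, and that $C_{2\ell}$ is parametrized by $(P,P\circ\gamma)$ with $\gamma(z)=\lambda z+\beta$.

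Let $\nu$ be the structure uniformized by $P$. Then $u=\phi_{2\ell}\circ\dots\circ\phi_{\ell+1}$ is $\nu$-Euclidean. By Lemma \ref{lem:unique}, $\nu$ depends only on $u$ and is Galois invariant over $K$.

\emph{Step 3: counting the maps $\gamma$.} After an affine change of $z$, we may take $P$ to be a fixed uniformization depending only on $u$. Let $\Lambda$ be the group of translations in $\Gamma=\Gamma(P)$. If $\nu$ has type $(\infty,\infty)$, we arrange that $P(0)$ is a $K$-point. Otherwise we arrange that $\Gamma$ contains a rotation $z\mapsto\epsilon z$ with $\epsilon\ne1$.

Since $C_{2\ell}\in\Sigma$, the map $\gamma$ lies in a group $\Gamma(w\circ P)$ that contains $\Gamma$ with finite index. In particular $\lambda^{12}=1$. If $\nu$ has type $(\infty,\infty)$, then $\lambda=\pm1$, and $\lambda=-1$ gives alternative (b). In all other cases $\beta\in\Q\Lambda$. This is clear if $\lambda=1$, and otherwise it follows because the commutator of $\gamma$ and $z\mapsto\epsilon z$ is translation by $(1-\epsilon)\beta$.

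Thus $\beta$ is a torsion point of $\mathcal G=\C/\Lambda$, which is $\mathbb G_m$ or an elliptic curve. The map $\mathcal G\to\P^1$ induced by $P$ is a cyclic cover of degree at most $6$, branched only where $\nu>1$. So this map, the curve $\mathcal G$ and its origin can be defined over a number field of degree bounded in terms of $n$. Since $(P(0),P(\beta))\in C_{2\ell}$, the point $\beta\in\mathcal G$ has degree bounded in terms of $n$ and $B$. By Merel's theorem \cite{Me}, or by the degrees of cyclotomic fields, its order is bounded. This leaves boundedly many pairs $(\lambda,\beta\bmod\Lambda)$, and we add the corresponding curves to $\mathcal C$.
\end{proof}

Consider a chain of length $N$. For $2\ell\le j\le N-2\ell$, apply the lemma to $C_{j-2\ell},\dots,C_{j+2\ell}$, and call $j$ \emph{exceptional} if (b) holds. Otherwise $C_j$ lies in a fixed set of at most $c_1r^{4\ell}$ curves.

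A map with exactly two critical values is a power map, up to M\"obius transformations on both sides. So for exceptional $j$, each of $\phi_{j-1}$ and $\phi_j$ has a pair of critical values, say $U_{j-1}$ and $U_j$, and $\phi_j^{-1}(U_j)=U_{j-1}$.

Suppose that $r+1$ consecutive indices are exceptional. Two of them, $i<j$, have $\phi_i=\phi_j$. Then $h=\phi_j\circ\dots\circ\phi_{i+1}$ satisfies $h^{-1}(U_j)=U_i=U_j$. In a suitable coordinate we therefore have $U_j=\{0,\infty\}$ and $h(x)=x^{\pm m}$, and $C_j$ is the curve $xy=\alpha$. Then $w=\phi_N\circ\dots\circ\phi_{j+1}$ satisfies $w(\alpha/x)=w(x)$, so $S$ is inversive.

If $S$ is not inversive, any $r+1$ consecutive indices thus include one that is not exceptional. Hence
\[
N=4\ell+(r+1)(c_1r^{4\ell}+1)
\]
is admissible. This proves part (2).

\subsection{Lower bounds}\label{sec:ex}
Take $K=\Q$ and $\delta=1$. In both examples we compute $\Sigma$ by taking successive preimages of $\Delta$.

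First let $\phi_i=(x-i)^5+i+1$ for $1\le i<r$, and let $\phi_r=-(x-r)^4$. Let $L_j$ be the line $x+y=2j$, for $1\le j\le r$. On rational points, $\phi_i$ is injective for $i<r$, and $\phi_r$ identifies distinct points only along $L_r$. For $i<r$, the preimage of $L_j$ under $(\phi_i,\phi_i)$ is
\[
(x-i)^5+(y-i)^5=2(j-i-1).
\]
This curve has genus $6$ unless $j=i+1$, and then its rational points lie on $L_i$. The preimage of $L_j$ under $(\phi_r,\phi_r)$ has no affine real points. So the chains are the final segments of
\[
L_1\to L_2\to\dots\to L_r\to\Delta .
\]
No curve repeats, so case (1) of Theorem \ref{thm:main} holds. The rational points of $L_1$ force $N\ge r$. This completes the proof of part (1).

Next let $\alpha=2^{3^m}$ and $S=\{x^3,\psi\}$, where $\psi(x)=3(x+\alpha/x)^3$. Let $Y_i$ be the curve $xy=2^{3^i}$, for $0\le i\le m$. On rational points, $x^3$ is injective, and $\psi$ identifies distinct points only along $Y_m$. The rational points that $(x^3,y^3)$ maps into $Y_i$ lie on $Y_{i-1}$ if $i\geq1$, and are finite in number if $i=0$. The equation $\psi(a)\psi(b)=2^{3^i}$ has no solution in $\Q^*\times\Q^*$, because the $3$-adic valuation of a nonzero left side is $2$ modulo $3$. So the chains are the final segments of
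\[
Y_0\to Y_1\to\dots\to Y_m\to\Delta .
\]
Again case (1) holds, and now $N\ge m+1$. The set $S$ is inversive, with $r=2$ and $D=6$, and $m$ is arbitrary. This proves part (3). \qed

\end{document}
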